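\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Long gaps in the spectrum of flat tori]{A note on long gaps in the spectrum of flat tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Combining Weyl's law with Bang's plank argument, we show that almost every two-dimensional flat torus has infinitely many gaps between consecutive eigenvalues which exceed $3-\varepsilon$ times the mean spacing. The previous record, $2.006$, is due to Aistleitner, Blomer and Radziwi\l\l\ [J. Eur. Math. Soc. 26 (2024), 41--74]. For almost every $d$-dimensional box we obtain the constant $d$. With the help of a mean square estimate we also show that, on almost every torus, the long gaps have positive lower logarithmic density. The conjecture that the gaps are unbounded remains open.
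\end{abstract}

\allowdisplaybreaks
\maketitle

\section{Introduction}

The eigenvalues of the Laplacian on a two-dimensional flat torus are the values at $v\in\mathbb{Z}^2$ of a positive definite form
\[
Q(v)=\alpha_1v_1^2+\alpha_2v_1v_2+\alpha_3v_2^2.
\]
Put $A(Q)=\pi/\sqrt{4\alpha_1\alpha_3-\alpha_2^2}$. Let $\lambda_1\leq\lambda_2\leq\ldots$ be the numbers $A(Q)Q(v)$ with $v\neq0$, where $v$ and $-v$ are counted once. By Weyl's law $\lambda_j\sim j$, so the mean spacing is $1$. Let
\[
\Lambda(Q):=\limsup_{j\rightarrow\infty}\,(\lambda_{j+1}-\lambda_j).
\]
The conjecture of Berry and Tabor \cite{BT} predicts that for almost all $Q$, in the sense of Lebesgue measure, the $\lambda_j$ have the local statistics of a Poisson process. In particular one expects that $\Lambda(Q)=\infty$.

Sarnak \cite{S} proved that the pair correlation is Poissonian for almost all $Q$, and Eskin, Margulis and Mozes \cite{EMM} proved this under an explicit Diophantine condition. Aistleitner, Blomer and Radziwi\l\l\ \cite[Theorem 4]{ABR} showed that Poissonian pair correlation forces the upper limit of the gaps to be at least $3/2$, and that it cannot force more than $2$. Altman and Chase \cite{AC} raised $3/2$ to $3/2+10^{-9}$. By evaluating the triple correlation on average over $Q$, it was shown in \cite[Corollary 3]{ABR} that
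\[
\Lambda(Q)\geq 2.006\ldots
\]
for almost all $Q$. We do not prove that $\Lambda(Q)=\infty$, but we obtain the following improvement.

\begin{theorem}\label{thm1}
For almost all $Q$ we have
\[
\Lambda(Q)\geq3.
\]
\end{theorem}

The proof uses no correlation estimate. An eigenvalue $Q(v)$ is a linear function of $Q$, so the forms for which it lies in a given short interval make up a plank in $\mathbb{R}^3$. We have to show that these planks do not cover the space of forms, and Weyl's law turns out to be enough for this. The constant $3$ is the dimension of that space.

The same argument applies to other linear families. For $d\geq2$ and $a\in(0,\infty)^d$, the numbers $a_1v_1^2+\ldots+a_dv_d^2$ with $v\in\mathbb{N}^d$ are the Dirichlet eigenvalues of a box. Let
\[
A(a)=\vol\{y\in(0,\infty)^d:a_1y_1^2+\ldots+a_dy_d^2\leq1\}.
\]
Then the numbers $A(a)(a_1v_1^2+\ldots+a_dv_d^2)^{d/2}$ have mean spacing $1$, and we write $\Lambda(a)$ for the upper limit of their gaps.

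\begin{theorem}\label{thm2}
For every $d\geq2$ and almost all $a\in(0,\infty)^d$ we have
\[
\Lambda(a)\geq d.
\]
\end{theorem}

The case $d=2$ is the rectangular billiard, for which the problem of long gaps was raised by Blomer, Bourgain, Radziwi\l\l\ and Rudnick \cite{BBRR}. Here Theorem \ref{thm2} improves the bound $3/2+10^{-9}$ that follows from \cite{EMM} and \cite{AC}. The pair correlation for $d=3$ has recently been treated by Kim, Marklof and Welsh \cite{KMW}.

We next consider how often long gaps occur. For $s>0$ let
\[
H_Q(s):=\{E>0:|E-\lambda_j|\geq s/2\ \text{for all}\ j\}.
\]
For a measurable set $H\subset(0,\infty)$ we denote by $\underline{\delta}(H)$ and $\overline{\delta}(H)$ the lower and upper limits of
\[
\frac{1}{\log X}\int_{H\cap[1,X]}\frac{dE}{E}
\]
as $X\rightarrow\infty$. The Poisson model gives $H_Q(s)$ the density $e^{-s}$.

\begin{theorem}\label{thm3}
For almost all $Q$ and every $0<s<3$ we have
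\[
\underline{\delta}\big(H_Q(s)\big)\geq\Big(1-\frac s3\Big)^3.
\]
\end{theorem}

Table 1 compares this bound with the prediction.

\begin{table}[h!]
\centering
\begin{tabular}{|c||c|c|c|c|c|}
\hline
$s$ & $0.5$ & $1$ & $1.5$ & $2$ & $2.5$\\
\hline\hline
$(1-s/3)^3$ & $0.5787$ & $0.2963$ & $0.1250$ & $0.0370$ & $0.0046$\\
$e^{-s}$ & $0.6065$ & $0.3679$ & $0.2231$ & $0.1353$ & $0.0821$\\
\hline
\end{tabular}
\vspace{2mm}
\caption{The bound of Theorem \ref{thm3} and the conjectured density.}
\end{table}

The gaps found in \cite{ABR} form a positive proportion of the first $N$ gaps for $N$ in some subsequence. With logarithmic weights we get a positive proportion for all large $N$.

\begin{corollary}\label{coro}
For almost all $Q$ and every $0<s<3$ we have
\[
\liminf_{N\rightarrow\infty}\frac{1}{\log N}\sum_{\substack{j\leq N\\ \lambda_{j+1}-\lambda_j>s}}\frac1j\ \geq\ \frac14\Big(1-\frac s3\Big)^6.
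\]
\end{corollary}

\section{Reduction to Riesz means}

\subsection{Planks}

We write $t_+=\max(t,0)$, and $B(x_0,\rho)$ for the closed ball in $\mathbb{R}^d$ with centre $x_0$ and radius $\rho$. Consider finitely many open planks
\[
P_i=\{x\in\mathbb{R}^d:|\langle x,u_i\rangle-t_i|<w_i/2\},
\]
where $|u_i|=1$ and $w_i>0$. To these we attach the convex function
\begin{equation}\label{V}
V(x)=\sum_iw_i\big(t_i-\langle x,u_i\rangle\big)_+.
\end{equation}
In our applications $V$ is a Riesz mean of the eigenvalues. The next proposition reduces the search for gaps to an approximate evaluation of $V$.

The extremal argument in its proof is that of Bang \cite{Ba}. Lower bounds for the uncovered volume were derived from Bang's argument by Bakaev and Polyanskii \cite{BP}, and measuring the image of a set of extremal points under a gradient map is familiar from the Alexandrov--Bakelman--Pucci estimate. A gain from the number of available parameters also appears in the lattice packings of Ball \cite{Ball}, who used Bang's lemma, and of Klartag \cite{K}.

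\begin{proposition}\label{plank}
Let $\kappa,\eta>0$ with $\kappa+3\eta<1$, and let $B=B(x_0,\rho)$. Suppose that $w_i\leq\eta\rho$ for all $i$, and that
\begin{equation}\label{hyp}
\Big|V(x)-\frac{\kappa}{2}|x-x_0|^2-\ell(x)\Big|\leq\eta^2\rho^2\qquad(x\in B)
\end{equation}
for some affine function $\ell$. Then
\[
\vol\Big(B\setminus\bigcup_iP_i\Big)\geq(1-\kappa-3\eta)^d\vol(B).
\]
\end{proposition}

\begin{proof}
Replacing $V(x)$ by $\rho^{-2}V(x_0+\rho x)$, we may take $x_0=0$ and $\rho=1$. Put $\sigma=1-\kappa$. Given $p\in\mathbb{R}^d$ with $|p|<\sigma-3\eta$, let $x$ be a point at which
\[
F(y)=\tfrac12|y|^2-V(y)+\ell(y)-\langle p,y\rangle
\]
attains its minimum on $B$. By \eqref{hyp}, $F(y)$ is within $\eta^2$ of $\frac\sigma2|y-p/\sigma|^2-|p|^2/(2\sigma)$. So the inequality $F(x)\leq F(p/\sigma)$ gives $|x-p/\sigma|\leq2\eta/\sqrt\sigma\leq 2\eta/\sigma$, and hence $|x|<1-\eta$.

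We claim that $x$ lies in no plank. Fix $i$, and write $w=w_i$ and $\tau=t_i-\langle x,u_i\rangle$. The sum of the other terms in \eqref{V} is convex, so it lies above an affine function which agrees with it at $x$. Hence there is $\beta\in\mathbb{R}$ such that
\begin{equation}\label{line}
0\leq F(x-hu_i)-F(x)\leq\frac{h^2}{2}+\beta h-w\big((\tau+h)_+-\tau_+\big)
\end{equation}
for $|h|\leq\eta$. If $\tau=0$, then small positive $h$ give $\beta\geq w$ and small negative $h$ give $\beta\leq0$, which is impossible. If $\tau<0$, then small $h$ give $\beta=0$, and taking $h=w$ in \eqref{line} we get $\tau\leq-w/2$. If $\tau>0$, then small $h$ give $\beta=w$, and taking $h=-w$ we get $\min(\tau,w)\geq w/2$. This proves the claim.

The hyperplanes $\langle y,u_i\rangle=t_i$ cut $\mathbb{R}^d$ into finitely many open cells $C$, and on each of them $\nabla(V-\ell)$ is a constant vector $b_C$. The point $x$ lies in one of these cells and in the interior of $B$. So $\nabla F(x)=0$, that is, $p=x-b_C$. The ball $|p|<\sigma-3\eta$ is therefore covered by the sets
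\[
\Big((C\cap B)\setminus\bigcup_iP_i\Big)-b_C,
\]
and the proposition follows on comparing volumes.
\end{proof}

The bound is asymptotically sharp. Take $d$ families of planks, perpendicular to the coordinate axes, with spacing $1$ and width $\kappa$. On a large ball they satisfy the hypotheses with $\eta$ small, and they leave a proportion $(1-\kappa)^d+o(1)$ uncovered. So Proposition \ref{plank} by itself cannot give more than Theorem \ref{thm1} and Theorem \ref{thm2}.

\subsection{The choice of coordinates}

To obtain \eqref{hyp} we need coordinates in which the normals of the planks are isotropic. The following lemma is well known (see Tyler \cite{T} and Forster \cite{F}), and we include the short proof.

\begin{lemma}\label{iso}
Let $\nu$ be a probability measure on $\mathbb{R}^d$ which gives no mass to any proper linear subspace. Then there is $T\in\mathrm{SL}_d(\mathbb{R})$ such that
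\[
\int\frac{T\xi\otimes T\xi}{|T\xi|^2}\,d\nu(\xi)=\frac1dI.
\]
\end{lemma}

\begin{proof}
Let $J(T)=\int\log(|T\xi|/|\xi|)\,d\nu(\xi)$. By compactness of the sphere there is $0<\varepsilon<1$ such that $\nu\{\xi:|\langle\xi,e\rangle|<\varepsilon|\xi|\}\leq1/(2d)$ for every unit vector $e$. For $T\in\mathrm{SL}_d(\mathbb{R})$ we have $|T\xi|\geq\|T\|^{1-d}|\xi|$. We also have $|T\xi|\geq\|T\|\,|\langle\xi,e\rangle|$, where $e$ is a unit vector with $|Te|=\|T\|$. It follows that
\[
J(T)\geq\log\varepsilon+\tfrac12\log\|T\|,
\]
so the continuous function $J$ has a minimum on $\mathrm{SL}_d(\mathbb{R})$. At a minimum, differentiating $J(e^{tY}T)$ at $t=0$ shows that the matrix in the lemma is orthogonal to every $Y$ of trace zero. It is therefore a multiple of $I$, and its trace is $1$.
\end{proof}

\section{Proof of Theorem \ref{thm1} and Theorem \ref{thm2}}

\subsection{A general result}

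Let $\mathcal{C}\subset\mathbb{R}^d$ be a closed convex cone containing no line, and let
\[
\Omega=\{x\in\mathbb{R}^d:\langle x,n\rangle>0\ \text{for all}\ n\in\mathcal{C}\setminus\{0\}\}.
\]
Let $\mathcal{N}$ be a multiset in $\mathcal{C}\setminus\{0\}$ with finitely many points in each bounded set. We assume that for some $\gamma>0$ we have
\begin{equation}\label{weyl}
\lim_{X\rightarrow\infty}\frac{1}{X^\gamma}\sum_{n\in\mathcal{N}}f\Big(\frac nX\Big)=\int f\,d\mu\qquad\big(f\in C_c(\mathbb{R}^d)\big),
\end{equation}
where $\mu$ is a non-zero locally finite measure which gives no mass to any proper linear subspace.

By \eqref{weyl}, $\mu$ is homogeneous of degree $\gamma$. For $x\in\Omega$ put $A(x)=\mu\{n:\langle x,n\rangle\leq1\}$. Given $x_0\in\Omega$, we may write $n=r\xi$ with $\xi$ in the compact set $\Sigma=\{\xi\in\mathcal{C}:\langle x_0,\xi\rangle=1\}$, and then
\begin{equation}\label{polar}
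d\mu(n)=A(x_0)\gamma r^{\gamma-1}\,dr\,d\nu(\xi)
\end{equation}
for a probability measure $\nu$ on $\Sigma$. In particular $A(x)=A(x_0)\int\langle x,\xi\rangle^{-\gamma}d\nu(\xi)$ is positive and continuous on $\Omega$, and the numbers
\[
A(x)\langle x,n\rangle^\gamma\qquad(n\in\mathcal{N})
\]
have mean spacing $1$. Let $H_x(s)$ be the set of $E>0$ at distance at least $s/2$ from all these numbers.

\begin{theorem}\label{general}
Let $0<s<d$. Then for almost all $x\in\Omega$ we have
\[
\overline{\delta}\big(H_x(s)\big)\geq\Big(1-\frac sd\Big)^d.
\]
\end{theorem}

\begin{proof}
The function $D(x)=\overline\delta(H_x(s))$ is bounded and measurable, so it is enough to prove the bound at a Lebesgue point $x_0$ of $D$. Replacing $n$ by $Tn$ and $x$ by $(T^{-1})^{\mathsf t}x$ changes neither $\langle x,n\rangle$ nor the property of being a Lebesgue point. So by Lemma \ref{iso} we may assume that
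\begin{equation}\label{isotropic}
\int\frac{\xi\otimes\xi}{|\xi|^2}\,d\nu(\xi)=\frac1dI.
\end{equation}

Fix $s<s_1<d$ and $\eta>0$ with $s_1/d+3\eta<1$. Let $B=B(x_0,\rho)$, where $\rho$ is so small that
\begin{equation}\label{small}
\frac34\leq\langle x,\xi\rangle\leq\frac43\qquad\text{and}\qquad\frac{A(x)}{A(x_0)}s_1>s
\end{equation}
for all $x\in B$ and $\xi\in\Sigma$. For large $X$ put $W=s_1X^{1-\gamma}/(\gamma A(x_0))$, and consider the planks
\[
P_n=\{x:|\langle x,n\rangle-X|<W/2\}\qquad\big(n\in\mathcal{N},\ X/2\leq\langle x_0,n\rangle\leq2X\big).
\]
The width of $P_n$ is $W/|n|\ll X^{-\gamma}$, and the function \eqref{V} is
\[
V_X(x)=W\sum_{X/2\leq\langle x_0,n\rangle\leq2X}\frac{(X-\langle x,n\rangle)_+}{|n|^2}.
\]
The hyperplanes $\langle x_0,n\rangle=1/2$ and $\langle x_0,n\rangle=2$ are $\mu$-null. Hence \eqref{weyl} and \eqref{polar} show that, for $x\in B$, $V_X(x)$ tends to
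\[
V_\infty(x)=s_1\int\frac{\phi(\langle x,\xi\rangle)}{|\xi|^2}\,d\nu(\xi),\qquad\text{where}\quad \phi(t)=\int_{1/2}^{1/t}r^{\gamma-3}(1-rt)\,dr.
\]
The convergence is uniform on $B$, since the $V_X$ have bounded Lipschitz constants. We have $\phi''(t)=t^{-\gamma}$, so by \eqref{isotropic} the Hessian of $V_\infty$ at $x_0$ is $(s_1/d)I$. By Taylor's theorem, if $\rho$ is small enough in terms of $\eta$, then the hypotheses of Proposition \ref{plank} hold with $\kappa=s_1/d$ for all large $X$. Thus a proportion at least $(1-s_1/d-3\eta)^d$ of $B$ lies in none of the planks.

Let $x$ be such a point. By \eqref{small} and the fact that $W=o(X)$, we have $|\langle x,n\rangle-X|\geq W/2$ for every $n\in\mathcal{N}$, including those with $\langle x_0,n\rangle\notin[X/2,2X]$. Since
\[
A(x)\Big(X\pm\frac W2\Big)^\gamma=A(x)X^\gamma\pm\frac{A(x)}{A(x_0)}\frac{s_1}{2}+o(1)
\]
uniformly on $B$, it follows from \eqref{small} that $A(x)X^\gamma\in H_x(s)$ when $X$ is large. Therefore
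\[
\vol\{x\in B:A(x)X^\gamma\in H_x(s)\}\geq\Big(1-\frac{s_1}{d}-3\eta\Big)^d\vol(B)
\]
for all large $X$.

We average this inequality with respect to $dX/X$. The substitution $E=A(x)X^\gamma$ preserves upper logarithmic density, so Fatou's lemma for bounded functions gives
\[
\frac{1}{\vol(B)}\int_BD(x)\,dx\geq\Big(1-\frac{s_1}{d}-3\eta\Big)^d.
\]
We finish by letting $\rho\rightarrow0$, and then $\eta\rightarrow0$ and $s_1\rightarrow s$.
\end{proof}

\subsection{Tori and boxes}

If $H_x(s)$ is unbounded, then infinitely many gaps have length at least $s$. Letting $s$ tend to $d$ through a sequence, we see from Theorem \ref{general} that the upper limit of the gaps is at least $d$ for almost all $x\in\Omega$.

For Theorem \ref{thm1} we take $d=3$, $x=(\alpha_1,\alpha_2,\alpha_3)$ and
\[
\mathcal{N}=\{n_v:v\in(\mathbb{Z}^2\setminus\{0\})/\pm\},\qquad n_v=(v_1^2,v_1v_2,v_2^2).
\]
The cone $\mathcal{C}$ is the convex hull of the $n_y$ with $y\in\mathbb{R}^2$, and $\Omega$ is the set of positive definite forms. The sums in \eqref{weyl} are Riemann sums, with $\gamma=1$, and $\mu$ is the image of half of Lebesgue measure under $y\mapsto n_y$. This measure gives no mass to a proper subspace, because a non-zero quadratic form vanishes only on a null set. The function $A(x)$ agrees with $A(Q)$, and Theorem \ref{thm1} follows.

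Theorem \ref{thm2} follows in the same way, with $\mathcal{C}=[0,\infty)^d$, $\gamma=d/2$ and $\mathcal{N}=\{(v_1^2,\ldots,v_d^2):v\in\mathbb{N}^d\}$.

\section{Proof of Theorem \ref{thm3}}

To get a lower density we apply Proposition \ref{plank} on balls of radius only a little larger than $1/X$. Different scales $X$ then behave almost independently.

\subsection{The mean value result}

Fix a positive definite form $Q_0$, and put $A_0=A(Q_0)$. Choose a basis $e_1,e_2$ of $\mathbb{R}^2$ which is orthonormal for $Q_0$. For a real binary form $R$ write
\[
R[\theta]=R(e_1\cos\theta+e_2\sin\theta)=R_0+R_1\cos2\theta+R_2\sin2\theta.
\]
In this section the three-dimensional space of forms carries the Euclidean norm
\[
|R|^2=\frac{3}{2\pi}\int_0^{2\pi}R[\theta]^2\,d\theta=3R_0^2+\tfrac32(R_1^2+R_2^2),
\]
and $n_v$ denotes the vector for which $\langle R,n_v\rangle=R(v)$. The functional $R\mapsto R[\theta]$ has squared norm $\frac13+\frac23=1$, so
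\begin{equation}\label{norm}
|n_v|=Q_0(v).
\end{equation}
In particular every form in the ball $K=B(Q_0,1/2)$ is positive definite. Implied constants may depend on $Q_0$.

We define
\[
U(Q)=\frac{1}{2X^2}\sum_{v\in\mathbb{Z}^2}\big(X-Q(v)\big)_+\qquad\text{and}\qquad U_0(Q)=\frac{A(Q)}{2}=\frac{A_0}{4\pi}\int_0^{2\pi}\frac{d\theta}{Q[\theta]}.
\]
The function $U$ is convex on the positive definite forms. Writing $\nabla^2$ for the Hessian, we have
\begin{equation}\label{hess}
\nabla^2U_0(Q_0)=\frac{A_0}{3}I.
\end{equation}
The Fourier transform of $(1-|y|^2)_+$ on $\mathbb{R}^2$ is $J_2(2\pi|\xi|)/(\pi|\xi|^2)\ll|\xi|^{-5/2}$. So Poisson summation gives the classical estimate
\begin{equation}\label{riesz}
U(Q)=U_0(Q)+O(X^{-5/4}),
\end{equation}
uniformly on compact sets of positive definite forms.

Fix a smooth radial function $\chi\geq0$ with integral $1$, supported in the unit ball, and put $\chi_\rho(R)=\rho^{-3}\chi(R/\rho)$.

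\begin{proposition}\label{meanvalue}
For large $X$ and $0<\rho\leq X^{-3/5}$ we have
\[
\int_K\big\|\nabla^2(U*\chi_\rho)-\nabla^2U_0\big\|^2\,dQ\ll\frac{1}{X\rho}+X^{-1/10}.
\]
\end{proposition}

\begin{proof}
Let $\sigma=X^{-3/5}$. By \eqref{riesz}, on $K$ we have
\[
\nabla^2(U*\chi_\sigma)-\nabla^2U_0\ll X^{-5/4}\sigma^{-2}+\sigma\ll X^{-1/20}.
\]
It remains to compare the scales $\rho$ and $\sigma$.

Let $k$ be the one-dimensional marginal of $\chi$, and put $\Delta(t)=\rho^{-1}k(t/\rho)-\sigma^{-1}k(t/\sigma)$. Then $\Delta$ is supported in $[-\sigma,\sigma]$, and
\begin{equation}\label{Delta}
\int\Delta=0,\qquad\int|\Delta|\leq2,\qquad\int\Delta^2\ll\frac1\rho.
\end{equation}
With $u_v=n_v/|n_v|$ and $t_v=X/|n_v|$ we have
\[
\nabla^2(U*\chi_\rho-U*\chi_\sigma)(Q)=\frac{1}{X^2}\sum_{v\in(\mathbb{Z}^2\setminus\{0\})/\pm}|n_v|\,\Delta\big(t_v-\langle Q,u_v\rangle\big)\,u_v\otimes u_v.
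\]
Take a smooth $\omega\geq0$ which equals $1$ on $K$ and is supported in $B(Q_0,3/4)$. On the support of $\omega$ only the $O(X)$ terms with $|n_v|\asymp X$ contribute. So the mean square over $K$ of the last expression is
\begin{equation}\label{pairs}
\ll\frac{1}{X^2}\sum_{v,v'}|I(v,v')|,
\end{equation}
where
\[
I(v,v')=\int\omega(Q)\,\Delta\big(t_v-\langle Q,u_v\rangle\big)\,\Delta\big(t_{v'}-\langle Q,u_{v'}\rangle\big)\,dQ.
\]
By \eqref{Delta}, the diagonal terms contribute $O(1/(X\rho))$ to \eqref{pairs}.

Now suppose that $v'\neq\pm v$ and $I(v,v')\neq0$. Put $m=\min|v\pm v'|\geq1$ and $\vartheta=|u_v-u_{v'}|$. The matrix $v\otimes v-v'\otimes v'$ is the symmetric part of $(v-v')\otimes(v+v')$, so
\[
|n_v-n_{v'}|\asymp|v-v'||v+v'|\gg m\sqrt X.
\]
On the other hand, for some $Q$ in the support of $\omega$ we have $t_v=\langle Q,u_v\rangle+O(\sigma)$ and $t_{v'}=\langle Q,u_{v'}\rangle+O(\sigma)$. Since $n_v=Xu_v/t_v$ and $t_v,t_{v'}\asymp1$, this gives $|n_v-n_{v'}|\ll X(\vartheta+\sigma)$. As $\sigma=o(X^{-1/2})$, we deduce that
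\[
\vartheta\gg m/\sqrt X.
\]

By \eqref{norm} we have $\langle Q_0,u_v\rangle=\langle Q_0,u_{v'}\rangle=1$. So $u_v$ and $u_{v'}$ are not close to being opposite, and the sine of the angle between them is $\asymp\vartheta$. The image of $\omega(Q)\,dQ$ under $Q\mapsto(\langle Q,u_v\rangle,\langle Q,u_{v'}\rangle)$ therefore has a density with Lipschitz constant $O(\vartheta^{-2})$. From \eqref{Delta} we get
\[
I(v,v')\ll\frac{\sigma}{\vartheta^2}\ll\frac{\sigma X}{m^2}.
\]
For each $v$ the sum of $m^{-2}$ over the relevant $v'$ is $O(\log X)$. So the off-diagonal terms contribute $O(\sigma\log X)$ to \eqref{pairs}, which completes the proof.
\end{proof}

\subsection{Small balls}

Fix $0<s<s_1<3$ and $\eta>0$ with $s_1/3+3\eta<1$. Let $0<\varepsilon\leq1/8$ be small in terms of $Q_0,s,s_1$ and $\eta$. In this subsection implied constants do not depend on $\varepsilon$ unless indicated. Choose $0<\rho_0\leq\varepsilon$ so that, in view of \eqref{hess},
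\begin{equation}\label{hess2}
\Big\|\nabla^2U_0-\frac{A_0}{3}I\Big\|\leq\varepsilon\qquad\text{on}\quad B_1:=B(Q_0,2\rho_0),
\end{equation}
and put $B_0=B(Q_0,\rho_0)$. For large $t$ let
\[
X=e^t\qquad\text{and}\qquad r=r(t)=e^{-t+\sqrt t}.
\]

We use the $O(X)$ planks
\[
P_v=\Big\{Q:|Q(v)-X|<\frac{s_1|n_v|^2}{2A_0X^2}\Big\},\qquad v\in(\mathbb{Z}^2\setminus\{0\})/\pm,\quad |n_v|\leq2X.
\]
Their widths are $s_1|n_v|/(A_0X^2)=o(r)$. On $B_1$ the associated function \eqref{V} equals $s_1U/A_0$ up to an additive constant. Let $f_t$ be the indicator function of $B_1\setminus\bigcup_vP_v$.

Suppose that $Q\in B_1$ and $A(Q)|Q(v)-X|<s/2$. Then $|n_v|=X(1+O(\varepsilon))$ by \eqref{norm}, and also $A(Q)=A_0(1+O(\varepsilon))$. As $s<s_1$ and $\varepsilon$ is small, we get $Q\in P_v$. Hence
\begin{equation}\label{hole}
f_t(Q)=1\quad\Longrightarrow\quad A(Q)e^t\in H_Q(s).
\end{equation}

Let $\mathcal{E}_t$ be the set of $Q\in B_0$ for which
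\[
\int_{B(Q,4r)}\big\|\nabla^2(U*\chi_{\varepsilon r})-\nabla^2U_0\big\|^2>\varepsilon^5r^3.
\]
By Fubini's theorem, Markov's inequality and Proposition \ref{meanvalue},
\begin{equation}\label{bad}
\vol(\mathcal{E}_t)\ll_\varepsilon e^{-\sqrt t}.
\end{equation}

Take $Q\in B_0\setminus\mathcal{E}_t$, and put $\widetilde U=U*\chi_{\varepsilon r}*\chi_{\varepsilon r}$. Since $\|\chi_{\varepsilon r}\|_2\ll(\varepsilon r)^{-3/2}$, the Cauchy--Schwarz inequality and \eqref{hess2} give $\nabla^2\widetilde U=(A_0/3)I+O(\varepsilon)$ on $B(Q,3r)$. So there is an affine function $\ell$ such that
\begin{equation}\label{taylor}
\widetilde U(R)=\ell(R)+\frac{A_0}{6}|R-Q|^2+O(\varepsilon r^2)\qquad\big(R\in B(Q,3r)\big).
\end{equation}

We remove the smoothing by convexity. The function $\Phi=U-\ell$ is convex, and $\widetilde U-\ell$ is an even average of $\Phi$ over balls of radius $2\varepsilon r\leq r/4$. By Jensen's inequality and \eqref{taylor}, $\Phi\leq Cr^2$ on $B(Q,3r)$ for some $C\ll1$. Taking $R=Q$ in \eqref{taylor}, and enlarging $C$ if necessary, we find $R^*\in B(Q,r/4)$ with $\Phi(R^*)\geq-Cr^2$. For $R\in B(Q,5r/2)$ we then have
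\[
\Phi(R)\geq2\Phi(R^*)-\Phi(2R^*-R)\geq-3Cr^2.
\]
Thus $|\Phi|\ll r^2$ on $B(Q,5r/2)$. By convexity $\Phi$ has Lipschitz constant $O(r)$ on $B(Q,2r)$, and so $U-\widetilde U\ll\varepsilon r^2$ on $B(Q,r)$.

It follows that \eqref{taylor} holds on $B(Q,r)$ with $U$ in place of $\widetilde U$. As $\varepsilon$ is small in terms of $\eta$, Proposition \ref{plank} applies to this ball with $\kappa=s_1/3$. Writing $\psi_t$ for the indicator function of $B(0,r(t))$ divided by its volume, we obtain
\begin{equation}\label{local}
(f_t*\psi_t)(Q)\geq\Big(1-\frac{s_1}{3}-3\eta\Big)^3\qquad(Q\in B_0\setminus\mathcal{E}_t).
\end{equation}
We fix $t_0$ so that \eqref{hole}, \eqref{bad} and \eqref{local} hold for $t\geq t_0$.

\subsection{Averaging over the scales}

Put $g_t=f_t-f_t*\psi_t$. The support of $f_t$ is a fixed ball with $O(e^t)$ planks removed, so
\[
\|g_t(\cdot+R)-g_t\|_1\leq2\|f_t(\cdot+R)-f_t\|_1\ll e^t|R|.
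\]
Since $\psi_{t'}$ is even, for $t_0\leq t\leq t'$ we get
\[
\int g_tg_{t'}\,dQ=\int(g_t-g_t*\psi_{t'})f_{t'}\,dQ\ll\min\big(1,e^{t-t'+\sqrt{t'}}\big).
\]
Therefore
\[
\int\bigg(\frac1T\int_{t_0}^Tg_t(Q)\,dt\bigg)^2dQ\ll T^{-1/2}.
\]
The right hand side is summable over $T=j^4$, $j\in\mathbb{N}$, so the inner average tends to $0$ along this sequence for almost all $Q$. As $|g_t|\leq1$, it then tends to $0$ as $T\rightarrow\infty$ without restriction.

By \eqref{bad} and Fubini's theorem, for almost all $Q\in B_0$ the set of $t\geq t_0$ with $Q\in\mathcal{E}_t$ has finite measure. So \eqref{hole} and \eqref{local} give
\[
\underline{\delta}\big(H_Q(s)\big)\geq\liminf_{T\rightarrow\infty}\frac1T\int_{t_0}^Tf_t(Q)\,dt\geq\Big(1-\frac{s_1}{3}-3\eta\Big)^3
\]
for almost all $Q\in B_0$. Countably many of the neighbourhoods $B_0$ cover the positive definite forms, so this holds for almost all $Q$. Letting $\eta\rightarrow0$ and $s_1\rightarrow s$ through sequences proves Theorem \ref{thm3} for all rational $s$ at once. The general case follows because $H_Q(s)$ decreases as $s$ increases.

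\section{Proof of Corollary \ref{coro}}

We must rule out that most of $H_Q(s)$ comes from a few very long gaps. For this we use the theorem of Sarnak \cite{S} that, for almost all $Q$ and every bounded interval $I$,
\begin{equation}\label{ppc}
\lim_{N\rightarrow\infty}\frac1N\#\{(i,j):i,j\leq N,\ i\neq j,\ \lambda_j-\lambda_i\in I\}=|I|.
\end{equation}
Let $Q$ satisfy both \eqref{ppc} and the conclusion of Theorem \ref{thm3}. Put $p=(1-s/3)^3$ and $L=2/p$, so that $L>s$.

Let $M(E)$ be the number of $j$ with $|\lambda_j-E|<L/2$. By Weyl's law and \eqref{ppc},
\[
\int_0^XM(E)\,dE\sim LX
\]
and
\[
\int_0^XM(E)^2\,dE\leq\sum_{\lambda_i,\lambda_j\leq X+L}\big(L-|\lambda_i-\lambda_j|\big)_+\sim(L+L^2)X.
\]
By the Cauchy--Schwarz inequality, $M(E)\neq0$ on a set of lower density at least $L/(L+1)$. Hence $\overline\delta(H_Q(L))\leq1/(L+1)<p/2$, and Theorem \ref{thm3} gives
\[
\underline\delta\big(H_Q(s)\setminus H_Q(L)\big)\geq\frac p2.
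\]
The set $H_Q(s)\setminus H_Q(L)$ meets $[\lambda_j,\lambda_{j+1}]$ in measure at most $L$, and in measure zero unless $\lambda_{j+1}-\lambda_j>s$. Since $\lambda_j\sim j$, we conclude that
\[
\liminf_{N\rightarrow\infty}\frac{1}{\log N}\sum_{\substack{j\leq N\\ \lambda_{j+1}-\lambda_j>s}}\frac1j\ \geq\ \frac{p}{2L}=\frac{p^2}{4},
\]
as required.

\end{document}
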